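\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Seq}{\mathit{Seq}}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ml}{ml}
\DeclareMathOperator{\loc}{loc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A normal form for computing in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach spaces, internal computability, normal form}

\begin{abstract}
We give a short proof of Normann's theorem that external computability
implies internal computability for functions from a computable metric
space to a computable Banach space. One explicit term, with a program
index as a parameter, defines all these functions.

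We also shorten his motivating argument about closed balls, and find a
computable Banach space in which the intersection problem for three
closed balls is complete $\Sigma^1_1$.
\end{abstract}

\maketitle

\section{Introduction}

This note continues Normann's study \cite{Exp,No} of two ways of
computing in analysis. An \emph{external} algorithm is a Turing machine
working on names of points, as in Weihrauch \cite{We}. An
\emph{internal} algorithm is a term built from the operations of the
spaces themselves. The main theorem of \cite{No}, Theorem 3.16 there,
says that a total function from a computable metric space to a
computable Banach space has an internal algorithm if it has an external
one.

Normann's case for internal algorithms is that it is very hard to
recognize when finitely many closed balls have a common point. In
Section~\ref{balls} we obtain his hardness results from one renorming of
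$\ell_1$, and we prove the stronger statement suggested in
\cite[Remark 2.11]{No}.

In Section~\ref{main}, which can be read on its own, we prove the main
theorem. We show that if the program $e$ computes $f$ externally, then
\[
 f(x)=\ml_k\ \bar\alpha_\sigma\bigl(\,[T(e,k+2,\sigma)-c(x,\sigma)],\
 y_{U(e,k+2,\sigma)}\bigr).
\]
Here $\ml$ and $\bar\alpha$ are Normann's limit and accumulation
operators, $T$ and $U$ are as in Kleene's normal form theorem,
$[t]=t+|t|$, and
\[
 c(x,\sigma)=\sum_{i<\lh(\sigma)}2^i\,d(x,x_{\sigma(i)}),
\]
where $\{x_n\}$ and $\{y_m\}$ are the given dense sequences. The
simplification comes from the \emph{cost} $c$: a single extension
property of $c$ gives both the termination and the correctness of the
algorithm. In Section~\ref{epi} we use the uniformity in $e$ to treat
functions with values in a metric space.

\begin{rem}
The closest earlier work is Normann's own proof, the only previous one we
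know of. From it we keep the idea of averaging the outputs of finite
computations with continuous weights. Such averaging is classical in
topology, for instance in Michael's selection theorem \cite{Mi}. The
shape of our formula is taken from Kleene \cite{Kl}. Brattka \cite{Br}
and Tucker and Zucker \cite{TZ} have related abstract characterizations
of computability on metric structures. These allow many-valued operations
or nondeterministic choice, which are not available in Normann's language.
\end{rem}

\section{How hard is it to tell whether three closed balls meet?}
\label{balls}

\subsection{Discussion}
All Banach spaces will be real. Let $\Seq$ be the set of finite sequences
from $\N=\{0,1,\dots\}$, with $\emptyset$ the empty sequence, and let $N$
be the $\Q$-vector space of finitely supported maps $\Seq\to\Q$. Consider
the pairs $(\|\cdot\|,F)$ of a rational valued norm on $N$ and a linear
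map $F:N\to\Q$ with $|F(z)|\le\|z\|$ for all $z$. They form a Polish
space in the product topology, where $\Q$ is discrete. Let $Y$ be the set
of pairs such that $F(z)=\|z\|=1$ for some $z$ in the completion of $N$.

Normann proves that $Y$ is not Borel by representing truth values and
quantifiers as constructions on Banach spaces and iterating these through
the Borel hierarchy. He notes that the result also follows from Kaufman's
work on norm attaining functionals \cite{Ka}. We will instead reduce
directly from trees, as is customary for analytic sets, using two
standard facts:
\begin{enumerate}[$-$]
\item The trees $S\subseteq\Seq$ with an infinite branch form a complete
analytic set \cite[Theorem 27.1]{Ke}.
\item There is a uniformly computable sequence of trees $S_n$ such that
the set of $n$ for which $S_n$ has an infinite branch is complete
$\Sigma^1_1$ \cite[Chapter 16]{Ro}.
\end{enumerate}

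\subsection{Trees and linear functionals}
For a tree $S$ and $z\in\ell_1(\Seq)$, put $F(z)=z(\emptyset)$ and
\[
 \|z\|_S=\max\Bigl\{|z(\emptyset)|,\sum_{\sigma\ne\emptyset}|z(\sigma)|\Bigr\}
 +\sum_{\sigma\in\Seq}\Bigl|z(\sigma)-2\sum_{n:\,\sigma n\in S}z(\sigma n)\Bigr|.
\]
We have $|F(z)|\le\|z\|_S$ and $\frac12\|z\|_1\le\|z\|_S\le4\|z\|_1$. In
particular, $\ell_1(\Seq)$ is the completion of $N$ in this norm. For
$z\in N$, the number $\|z\|_S$ is rational and is computed by asking
finitely many questions about $S$.

\begin{lem}\label{tree}
$S$ has an infinite branch if and only if $F(z)=\|z\|_S=1$ for some
$z\in\ell_1(\Seq)$.
\end{lem}

\begin{proof}
Given a branch, let $z$ be $2^{-k}$ at its node of length $k$, and $0$
off the branch. Then $F(z)=1$, the maximum is $1$ and the last sum is $0$.

Conversely, if $F(z)=\|z\|_S=1$, the last sum must vanish. Every node
where $z\ne0$ then has an immediate successor in $S$ where $z\ne0$.
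Starting at $\emptyset$, we obtain an infinite branch.
\end{proof}

\begin{thm}
$Y$ is complete analytic, and so it is not Borel.
\end{thm}

\begin{proof}
A pair is in $Y$ exactly when there is a Cauchy sequence $\{z_k\}$ in $N$
with $F(z_k)\to1$ and $\|z_k\|\to1$, so $Y$ is analytic. The map
$S\mapsto(\|\cdot\|_S,F)$ is continuous, and Lemma~\ref{tree} shows that
it is a reduction.
\end{proof}

\subsection{Three balls in a computable space}
To pass from functionals to balls we use the device that Normann adapted
from Alfsen and Effros \cite{AE}. Let $E_S$ be $\R^2\times\ell_1(\Seq)$
with the norm
\[
 \|(s,t,z)\|=\max\{|s|,\ |t|,\ \|z\|_S,\ |s+t+F(z)|\}.
\]
A common point of the closed unit balls around $(2,0,0)$, $(0,2,0)$ and
$(2,2,0)$ must have $s=t=1$. The point $(1,1,z)$ is in all three exactly
when $\|z\|_S\le1\le F(z)$. By Lemma~\ref{tree}, the balls meet if and
only if $S$ has an infinite branch.

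\begin{cor}
There is a computable Banach space in which the triples of points from
the given dense sequence whose closed unit balls meet form a complete
$\Sigma^1_1$ set.
\end{cor}

\begin{proof}
Take the $\ell_1$-sum of the spaces $E_{S_n}$. The finitely supported
rational vectors are dense, and their norms and linear operations are
computable. The set of triples is $\Sigma^1_1$, since a common point is
witnessed by a Cauchy sequence of such vectors.

Place the three centers above in the $n$th summand. The projection onto
this summand fixes them and does not increase distances. Hence the balls
meet in the sum exactly when they meet in $E_{S_n}$, that is, when $S_n$
has an infinite branch.
\end{proof}

\section{A universal internal algorithm}\label{main}

\subsection{Discussion}
Let $(X,d)$ be a computable metric space with dense sequence $\{x_n\}$,
and let $M$ be a computable Banach space with dense sequence $\{y_m\}$.
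Of these assumptions we use only that $X$ is a metric space, that $M$ is
a Banach space and that the sequences are dense.

All the notions of computability below are those of \cite{No}. A sequence
$\{w_k\}$ is \emph{fast converging} if the distance from $w_k$ to
$w_{k+1}$ is at most $2^{-k}$ for every $k$. Its limit is then within
$2^{1-k}$ of $w_k$. A \emph{name} of $x\in X$ is a function
$\gamma:\N\to\N$ such that $\{x_{\gamma(k)}\}$ is fast converging with
limit $x$, and likewise for $M$. The oracle program $e$ \emph{computes}
$f:X\to M$ if $k\mapsto\{e\}^\gamma(k)$ is a name of $f(x)$ whenever
$\gamma$ is a name of $x$. If there is such an $e$, then $f$ is
\emph{externally computable}.

An internal algorithm cannot in general choose a name for its input $x$
and hand it to $e$. It can, however, measure how well a finite sequence
would serve as the beginning of such a name.

\subsection{Limits and accumulation}

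\begin{defi}\hfill
\begin{enumerate}[a)]
\item Given $\{w_k\}$ in $M$, put $w'_0=w_0$, and obtain $w'_{k+1}$ by
moving from $w'_k$ straight towards $w_{k+1}$ through the distance
$\min\{2^{-k},\|w_{k+1}-w'_k\|\}$. The \emph{modified limit} is
$\ml_k w_k=\lim_k w'_k$.
\item Given reals $h_i\ge0$ and vectors $v_i\in M$ for $i\in\N$, let $n$
be least with $h_0+\dots+h_n>1$. The \emph{accumulation} is
\[
 \bar\alpha_i(h_i,v_i)=\sum_{i<n}h_iv_i+\Bigl(1-\sum_{i<n}h_i\Bigr)v_n.
\]
It is undefined if there is no such $n$.
\end{enumerate}
\end{defi}

The subscripts on $\ml$ and $\bar\alpha$ show the bound variable. If
$\{w_k\}$ is fast converging, then $w'_k=w_k$ for all $k$, so $\ml$ gives
the ordinary limit. If $\sum_i h_i=\infty$, the accumulation is defined.
Since $h_n>0$, it is a convex combination of vectors $v_i$ with $h_i>0$.

\begin{defi}
The \emph{internally computable} functions are partial functions with
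arguments and values in $\N$, $\R$, $X$ and $M$. They are generated from
\begin{enumerate}[$-$]
\item the constants and the successor on $\N$,
\item $1$, $+$, $-$, $\cdot$ and $|\cdot|$ on $\R$,
\item $n\mapsto x_n$ and the metric on $X$,
\item $m\mapsto y_m$, addition, scalar multiplication and the norm on $M$,
\end{enumerate}
with dummy arguments allowed, by composition, primitive recursion with
values in any of the four sets, and $\ml$ and $\bar\alpha$ on $\R$ and
$M$. Normann also admits $\mu$-recursion and an operator $\mathit{Case}$
for definition by cases on $\R$. We will use neither.
\end{defi}

\subsection{The cost of a sequence}
We identify the finite sequences from $\N$ with the natural numbers in
such a way that the length $\lh(\sigma)$ and the entry $\sigma(i)$ are
primitive recursive, with $\sigma(i)=0$ for $i\ge\lh(\sigma)$. The
\emph{cost} at $x\in X$ of a finite or infinite sequence $\sigma$ is
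\[
 c(x,\sigma)=\sum_{i<\lh(\sigma)}2^i\,d(x,x_{\sigma(i)}).
\]
For finite $\sigma$ this is an internally computable function of $x$ and
$\sigma$, since both the inclusion $\N\to\R$ and finite sums are given by
primitive recursion.

\begin{lem}\label{cost}
Every finite $\sigma$ with $c(x,\sigma)<1$ extends to a name $\gamma$ of
$x$ with $c(x,\gamma)<1$.
\end{lem}

\begin{proof}
By density, we can choose the remaining entries so that together they add
less than $1-c(x,\sigma)$ to the cost. Then, for all $i$,
\[
 d(x,x_{\gamma(i)})+d(x,x_{\gamma(i+1)})\le2^{-i}c(x,\gamma)<2^{-i},
\]
so $\{x_{\gamma(i)}\}$ is fast converging with limit $x$.
\end{proof}

\subsection{The normal form}
Run the program $e$ on input $k$ for $\lh(\sigma)$ steps, with $\sigma$
as the oracle. If it halts, having made only queries below $\lh(\sigma)$,
let $T(e,k,\sigma)=1$ and let $U(e,k,\sigma)$ be the output. Otherwise
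let both be $0$. The functions $T$ and $U$ are primitive recursive.

Write $[t]=t+|t|=2\max\{t,0\}$, and define
\begin{align*}
 A(e,x,k)&=\bar\alpha_\sigma\bigl(\,[T(e,k,\sigma)-c(x,\sigma)],\
            y_{U(e,k,\sigma)}\bigr),\\
 \Phi(e,x)&=\ml_k A(e,x,k+2).
\end{align*}
By its form, $\Phi$ is internally computable.

\begin{thm}\label{nf}
If $e$ computes $f:X\to M$, then $f(x)=\Phi(e,x)$ for all $x\in X$.
Thus every externally computable $f:X\to M$ is internally computable.
\end{thm}

\begin{proof}
Fix $x$ and $k$. Lemma~\ref{cost}, applied to the empty sequence, gives a
name $\gamma$ of $x$ with $c(x,\gamma)<1$. Since $\{e\}^\gamma(k)$ halts,
all sufficiently long initial segments of $\gamma$ have $T=1$, and hence
weight at least $1-c(x,\gamma)>0$. So the weights have infinite sum, and
$A(e,x,k)$ is defined.

If $\sigma$ has positive weight, then $T(e,k,\sigma)=1$ and
$c(x,\sigma)<1$. By the same lemma, $\sigma$ extends to a name of $x$.
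Therefore $U(e,k,\sigma)$ is entry number $k$ in a name of $f(x)$, and
$y_{U(e,k,\sigma)}$ is within $2^{1-k}$ of $f(x)$. As balls are convex,
\[
 \|A(e,x,k)-f(x)\|\le2^{1-k}.
\]
It follows that $\{A(e,x,k+2)\}_k$ tends to $f(x)$, with consecutive
distances at most $2^{-k-1}+2^{-k-2}<2^{-k}$. Its modified limit is thus
$f(x)$.
\end{proof}

\begin{rem}
The proof in \cite{No} enumerates, for each precision, the finite inputs
that yield enough output. It gives each entry of such an input a cutoff
function defined by three cases, and multiplies the cutoffs. Correctness
and termination then rest on separate claims about these products, and
termination also needs the observation that more than one product equals
$1$. Here the sum $c$ replaces the cutoffs and their products,
Lemma~\ref{cost} replaces both claims, and the enumeration is not needed.

The conclusion is also more precise. The one term $\Phi$ serves for all
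$f$. It contains one accumulation and one modified limit, and no case
distinction on reals, no $\mu$-recursion and no noninteger real
constants. Since the proof treats one point at a time, it applies
unchanged to a function defined on an arbitrary subset of $X$, and shows
that $\Phi(e,\cdot)$ extends it.
\end{rem}

\section{Epilogue}\label{epi}

Suppose that $f$ takes its values in a computable metric space $(Z,d_Z)$
with dense sequence $\{z_m\}$, so that we cannot form convex
combinations. For this case Normann introduces two further operators,
involving probability distributions on $\N$, and asks for more natural
ones \cite[Section 4]{No}. One candidate comes from the observation
behind the Fr\'echet--Kuratowski embedding, that a point is determined by
its distances to a dense set.

\begin{defi}
For a sequence $\{r_m\}$ of reals, let $\loc_m r_m$ be the point $z\in Z$
with $d_Z(z,z_m)=r_m$ for all $m$, if there is such a point.
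\end{defi}

This operator is externally computable: we get a name of $z$ by
searching, for each $k$, for an $m$ with $r_m<2^{-k-1}$.

\begin{cor}
If $\loc$ is added to the internal operators, every externally computable
$f:X\to Z$ becomes internally computable.
\end{cor}

\begin{proof}
Let $M=\R$, with a standard enumeration of $\Q$ as its dense sequence.
Since $d_Z$ is computable, the $s$-$m$-$n$ theorem gives a primitive
recursive $p$ such that $p(m)$ computes $x\mapsto d_Z(f(x),z_m)$. By
Theorem~\ref{nf}, $f(x)=\loc_m\Phi(p(m),x)$.
\end{proof}

\end{document}
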